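# A commutator proof of the Brandenbursky–Marcinkowski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenbursky and Marcinkowski showed that, under either of two hypotheses on $\pi_1(M)$, the reduced exact bounded cohomology of $F_2$ embeds in that of the measure-preserving transformation groups of $M$. We give a shorter proof. It replaces their tubular neighbourhoods of a figure-eight by a commutator with a translation in one chart. The same argument covers every dimension, orientable or not, volume-preserving or symplectic.

## 1. Introduction

Let $M$ be a connected complete Riemannian manifold without boundary, of dimension $m\ge2$. It need not be compact or orientable. We treat two cases together.

- *Volume case:* $\mu$ is the Riemannian measure, and $G$ is $\mathrm{Homeo}_0(M,\mu)$ or $\mathrm{Diff}_0(M,\mu)$.
- *Symplectic case:* $\omega$ is a symplectic form, $\mu$ is the measure of $\omega^{m/2}/(m/2)!$, and $G$ is $\mathrm{Symp}_0(M,\omega)$ or $\mathrm{Ham}(M,\omega)$.

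We assume $\mu(M)<\infty$. As in [BM1], elements of $G$ are compactly supported and isotopic to the identity. Let $Z$ be the centre of $\pi_1(M)$, let $\pi=\pi_1(M)/Z$, and let $F$ be the free group of rank two.

Groups are discrete. Cochains are real-valued and homogeneous, meaning $c(g_0h,\dots,g_nh)=c(g_0,\dots,g_n)$. The supremum norm induces a seminorm on bounded cohomology $H_b^n$. We write $EH_b^n$ for the kernel of $H_b^n\to H^n$, and $\overline{EH}{}_b^n$ for its quotient by the classes of seminorm zero.

**Theorem 1** (Brandenbursky–Marcinkowski [BM1]). *Suppose that either*

*(A) $\pi_1(M)$ surjects onto $F$, or*

*(B) $F\times K$ embeds hyperbolically in $\pi$ for some finite group $K$.*

*Then for every $n$ there is a linear injection $\overline{EH}{}_b^n(F)\hookrightarrow\overline{EH}{}_b^n(G)$.*

This contains both main theorems of [BM1], whose hypotheses force $m\ge 2$. With Soma's theorem [S] it gives $\dim\overline{EH}{}_b^3(G)\ge2^{\aleph_0}$.

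### Previous proofs

Extending constructions of Gambaudo–Ghys [GG] and Polterovich [P], the paper [BM1] defines a transfer $\Gamma\colon H_b^n(\pi)\to H_b^n(G)$ by integrating along a cocycle $\gamma\colon G\times M\to\pi$. It then tests $\Gamma$ against homomorphisms $F\to G$, in three steps.

1. Represent the generators of $F$ by an embedded figure-eight. On a surface this requires replacing the given free subgroup by a special one.
2. Put tubular neighbourhoods of the two loops into volume or symplectic normal form by Moser's method, and rotate them.
3. Divide $M$ into five regions. Evaluate three of them using the triviality of inner automorphisms on bounded cohomology, and discard two of those three using $H_b^n(\mathbb Z)=0$.

The simplest treatment I know is Nitsche's [N], written for compact $M$ with $m\ge3$ under (A). It simplifies the definition of $\Gamma$ by using a covering space, and it keeps the figure-eight test.

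Later work also keeps this test. Brandenbursky [B1] uses it for compact oriented manifolds, including Hamiltonian groups, to obtain infinite-dimensionality in all degrees $\ge2$. For closed non-orientable hyperbolic manifolds, Brandenbursky–Menashe [BMe] and Brandenbursky [B2] need a figure-eight with orientable neighbourhood. For the non-orientable surface of genus three, this leads [BMe] to use an additional extension theorem for amalgams.

### What is new

We replace steps 1–3 by Proposition 4. For *any* two elements of $\pi$, it produces two elements of $G$ whose cocycles equal the given elements on a common invariant set. Elsewhere their cocycles are trivial, except on a set of much smaller measure.

The idea is as follows. Place small cubes $Q_0,\dots,Q_N$ in a row. Let $k$ carry $Q_j$ around the loop $a^{-j}$, and let $h$ shift the row by one step. Their commutator carries each of the first $N$ cubes around $a^{j+1}a^{-j}=a$. We need no control of $k$ away from the cubes, because conjugating $h$ does not change the measure of its support.

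So we need no embedded loops, no normal forms along loops, and no separate argument for surfaces. The two cohomological facts in step 3 are not needed either. The proposition gives the following directly.

**Theorem 2.** *Let $n\ge1$.*

*(a) Let $\varphi\colon F\to\pi$ be any homomorphism and let $\alpha\in H_b^n(\pi)$. If $\|\varphi^*\alpha\|>0$, then $\|\Gamma\alpha\|>0$.*

*(b) If $p\colon\pi\to F$ is a surjective homomorphism, then $\Gamma p^*\colon H_b^n(F)\to H_b^n(G)$ has a bounded left inverse.*

The arguments of [BM1, BM2] give (a) for suitable geometrically realised free subgroups. Part (b) is a by-product which extends case (A) to unreduced cohomology.

Apart from textbook facts, we use one external result. It is purely group-theoretic and enters only to translate hypothesis (B), exactly as in [BM1].

**Extension theorem** (Frigerio–Pozzetti–Sisto [FPS, Corollary 2]). *If a subgroup $H$ is hyperbolically embedded in a group $\pi$, then restriction $EH_b^n(\pi)\to EH_b^n(H)$ is surjective for all $n\ge2$.*

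Several ingredients are borrowed. Section 2 follows [N], adapted to non-compact $M$. Testing on $F$ and bounding an error by a measure come from [BM1]. Lemmas 5 and 6 use standard cut-off and rescaling arguments (compare [Bo, EH]). Writing a constant sequence as the commutator of a shift with a sequence of powers is a classical wreath-product device [NN].

## 2. The transfer

Let $\widetilde M$ be the universal cover and put $\widehat M=\widetilde M/Z$, with the lifted metric. Its deck group $\pi$ acts on the right.

An isotopy from the identity to $g\in G$ lifts to $\widetilde M$, and ends at a lift of $g$ that commutes with all deck transformations. Two such lifts differ by an element of $Z$. Hence $g$ has a well-defined lift $\hat g$ to $\widehat M$, and $g\mapsto\hat g$ is an action commuting with $\pi$.

Fix $\hat z\in\widehat M$ over $z\in M$, and let $s(x)$ be a lift of $x$ nearest to $\hat z$. To make $s$ Borel, take any Borel section $s_0$, enumerate $\pi$, and choose the first nearest point among the points $s_0(x)u$. Near $z$, the section $s$ is a local inverse of the covering map, so it is continuous there.

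Define $\gamma(g,x)\in\pi$ by
$$\hat g(s(x))=s(gx)\,\gamma(g,x).\tag{1}$$
Then $\gamma(g,\cdot)$ is Borel, and
$$\gamma(gh,x)=\gamma(g,hx)\,\gamma(h,x).\tag{2}$$

**Lemma 3.** *For each $g\in G$, the function $\gamma(g,\cdot)$ takes finitely many values.*

*Proof.* Let $B$ be a closed ball about $z$ containing the support of $g$, and let $\widehat B$ be the closed ball of the same radius about $\hat z$. Since $\widehat B$ is compact, only finitely many $u\in\pi$ satisfy $\hat g(\widehat B)\cap\widehat Bu\ne\emptyset$. We check that $u=\gamma(g,x)$ is one of them.

If $x\in B$, then $s(x),s(gx)\in\widehat B$, and (1) applies. If $x\notin B$, a minimising geodesic from $\hat z$ to $s(x)$ projects to a minimising geodesic. Its part outside $\widehat B$ therefore lies over fixed points of $g$. So the equation $\hat g(y)=yu$, which holds at $y=s(x)$, persists along the geodesic up to a point of $\widehat B$. ∎

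For a cochain $c$ on $\pi$, bounded or not, Lemma 3 allows us to define
$$\Gamma c\,(g_0,\dots,g_n)=\int_M c\bigl(\gamma(g_0,x),\dots,\gamma(g_n,x)\bigr)\,d\mu(x).$$
This cochain is homogeneous by (2) and the invariance of $\mu$. The map $\Gamma$ commutes with the coboundary and satisfies $\|\Gamma c\|_\infty\le\mu(M)\|c\|_\infty$. It therefore induces compatible maps on $H^n$ and $H_b^n$, and hence maps on $EH_b^n$ and $\overline{EH}{}_b^n$.

## 3. Proof of the theorems

The following proposition is proved in Section 4.

**Proposition 4.** *Let $a_1,a_2\in\pi$ and $\varepsilon>0$. There are $f_1,f_2\in G$ and a Borel partition $M=D\sqcup O\sqcup R$ with $\mu(R)<\varepsilon\mu(D)$ such that, for $i=1,2$:*

- *$f_i(D)=D$, and $\gamma(f_i,x)=a_i$ for all $x\in D$;*
- *$f_i(x)=x$ and $\gamma(f_i,x)=1$ for all $x\in O$.*

*Proof of Theorem 2.* Apply the proposition to the images $a_1,a_2$ of the generators of $F$ under $\varphi$. Let $\rho\colon F\to G$ send these generators to $f_1,f_2$. By (2), for every $w\in F$ the function $\gamma(\rho(w),\cdot)$ equals $\varphi(w)$ on $D$ and equals $1$ on $O$.

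Let $\tau\colon F\to\pi$ be the trivial homomorphism. For every bounded cochain $c$ on $\pi$, splitting the integral gives
$$\rho^*\Gamma c=\mu(D)\,\varphi^*c+\mu(O)\,\tau^*c+Ec,\qquad \|Ec\|_\infty\le\varepsilon\mu(D)\|c\|_\infty,\tag{3}$$
where $Ec$ is the integral over $R$. The map $E$ is a cochain map, because the other three maps in (3) are. The map $\tau^*$ vanishes on $H_b^n$, because $\tau$ factors through the trivial group. Hence
$$\|\Gamma\alpha\|\ \ge\ \|\rho^*\Gamma\alpha\|\ \ge\ \mu(D)\bigl(\|\varphi^*\alpha\|-\varepsilon\|\alpha\|\bigr).$$
Taking $\varepsilon$ small proves (a).

For (b), choose $\varphi$ with $p\varphi=\mathrm{id}$ and take $\varepsilon=1/2$. The cochain map $L=\mathrm{id}+\mu(D)^{-1}Ep^*$ of $C_b^\bullet(F)$ satisfies $\|L-\mathrm{id}\|\le1/2$ in each degree. The geometric series gives it a bounded inverse, which is again a cochain map. By (3), $\mu(D)^{-1}L^{-1}\rho^*$ is a left inverse of $\Gamma p^*$ on $H_b^n$. ∎

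*Proof of Theorem 1.* Since $EH_b^0(F)=EH_b^1(F)=0$, assume $n\ge2$. In both cases there is a homomorphism $\varphi\colon F\to\pi$ for which $\varphi^*\colon EH_b^n(\pi)\to EH_b^n(F)$ is onto.

- In case (A), the surjection kills $Z$, since $F$ has trivial centre. Take for $\varphi$ a section of the induced map $\pi\to F$.
- In case (B), take the inclusion $F\subset F\times K\subset\pi$. Use the extension theorem and the fact that $F\times K$ retracts onto $F$.

The map $\varphi^*$ remains onto on the quotients $\overline{EH}{}_b^n$. Let $J$ be a linear right inverse there; in case (A) one can take the pullback along $\pi\to F$. By Theorem 2(a), $\Gamma J\colon\overline{EH}{}_b^n(F)\to\overline{EH}{}_b^n(G)$ is injective. ∎

## 4. Proof of Proposition 4

A *chart* will mean a coordinate chart with convex image in which $\mu$ is Lebesgue measure and, in the symplectic case, $\omega$ is the standard form. Such charts exist around every point. In the symplectic case this is Darboux's theorem. In the volume case, replace the first coordinate by the integral of the density in that direction.

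In a chart, let $\Omega$ be $dy_1\wedge\dots\wedge dy_m$ or $\omega$, according to the case. Let $U$ be an open subset of the chart. A *move in $U$* is the time-one map of a vector field $Y_t$ with $\iota_{Y_t}\Omega=d\beta_t$, where $\beta_t$ is a smooth family of forms supported in a compact subset of $U$. All moves belong to $G$.

Fix a chart $V$ centred at $z$ on which $s$ is continuous. If $h_t$ is the isotopy of a move in $V$, then $t\mapsto s(h_tx)$ is continuous for every $x\in M$, so it is the lifted path of $x$. Therefore
$$\gamma(h,\cdot)\equiv1\quad\text{and}\quad\gamma(h^{-1},\cdot)\equiv1\qquad\text{for every move $h$ in $V$.}\tag{4}$$

**Lemma 5.** *Let $C\subset U$ be a finite disjoint union of compact convex sets. Let $\psi_t$, $0\le t\le1$, be a smooth family of $\Omega$-preserving embeddings of a neighbourhood of $C$ into $U$, starting at the inclusion. Then some move in $U$ agrees with $\psi_1$ near $C$.*

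*Proof.* Shrink the neighbourhood to a disjoint union $W$ of convex open sets. Let $X_t$ be the velocity field on $\psi_t(W)$. The form $\psi_t^*(\iota_{X_t}\Omega)$ is closed, so by the Poincaré lemma it equals $d\eta_t$, with $\eta_t$ smooth in $t$. Choose a function $\chi$ compactly supported in $W$ and equal to $1$ near $C$. The vector field defined by $\beta_t=(\psi_t)_*(\chi\eta_t)$ equals $X_t$ near $\psi_t(C)$, so its time-one map is the required move. ∎

All cubes below are closed, with sides parallel to the axes of $V$.

**Lemma 6.** *Let $x_0,\dots,x_N\in V$ be distinct and let $u_0,\dots,u_N\in\pi$. There is $k\in G$ such that, for each $j$ and each sufficiently small cube $P$ centred at $x_j$, we have $k(P)=P$ and $\gamma(k,\cdot)=u_j$ on $P$.*

*Proof.* By (2), it suffices to produce the value $u=u_j$ at one point $x=x_j$, using moves supported away from the set $S$ of the other points.

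Since $m\ge2$, some loop at $x$ in $M\setminus S$ lifts to a path from $s(x)$ to $s(x)u$. Cut the loop into arcs, each lying in a chart disjoint from $S$. Lemma 5, applied to translations, gives a move in each chart taking the start of the arc to its end. The product $g$ of these moves fixes $x$. Since charts are simply connected, $\gamma(g,x)=u$.

It remains to straighten $g$ near $x$, which we take as the origin. Let $\sigma$ be the identity if $\det Dg(0)>0$, as always holds in the symplectic case. Otherwise let $\sigma$ be the reflection in a coordinate hyperplane. The germ $\psi=\sigma g^{-1}$ preserves $\Omega$.

Join the identity to $D\psi(0)$ in the connected group $\mathrm{SL}_m(\mathbb R)$ or $\mathrm{Sp}_m(\mathbb R)$. Then join $D\psi(0)$ to $\psi$ by the smooth family $y\mapsto\psi(ty)/t$. After reparametrising this path, Lemma 5 gives a move $g'$ in $V\setminus S$ that agrees with $\psi$ near $x$.

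The map $k=g'g$ equals $\sigma$ near $x$, so it preserves all small cubes centred at $x$. By (2) and (4), $\gamma(k,x)=u$. Since $s$ is continuous on $V$, the function $\gamma(k,\cdot)$ is constant near $x$. ∎

*Proof of Proposition 4.* Fix an integer $N>9/\varepsilon$.

**The row of cubes.** Choose $\delta>0$ so that the points $x_j=j\delta e_1$, $0\le j\le N$, lie in $V$. For $i=1,2$, apply Lemma 6 with $u_j=a_i^{-j}$. Choose $r>0$ so small that the cubes $P_j$ of side $r$ centred at $x_j$ lie in $V$ and satisfy the lemma for both $i$, and that $\ell:=r+r/N<\delta$.

Let $Q_j$ be the cube of side $r$ centred at $j\ell e_1$. As the spacing of the centres increases from $\ell$ to $\delta$, the cubes stay disjoint and stay in $V$. So Lemma 5 gives a move in $V$ taking each $Q_j$ onto $P_j$. Conjugating the two maps from Lemma 6 by this move and using (4), we obtain $k_1,k_2\in G$ with
$$k_i(Q_j)=Q_j,\qquad\gamma(k_i,\cdot)=a_i^{-j}\ \text{ on }Q_j\qquad(0\le j\le N).$$

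**The shift.** Put $D=Q_0\cup\dots\cup Q_{N-1}$, so that $\mu(D)=Nr^m$. The convex hull of all $N+1$ cubes has volume $(N\ell+r)r^{m-1}=(N+2)r^m$. It therefore has an open neighbourhood $U\subset V$ with
$$\mu(U\setminus D)<3r^m.$$
By Lemma 5 there is a move $h$ in $U$ that equals translation by $\ell e_1$ on $D$.

**The commutator.** Define
$$f_i=h^{-1}k_i^{-1}h\,k_i .$$
For $j<N$, the four factors act successively as
$$Q_j\xrightarrow{\ k_i\ }Q_j\xrightarrow{\ h\ }Q_{j+1}\xrightarrow{\ k_i^{-1}\ }Q_{j+1}\xrightarrow{\ h^{-1}\ }Q_j,$$
with cocycle values $a_i^{-j}$, $1$, $a_i^{j+1}$, $1$. Hence $f_i(D)=D$, and $\gamma(f_i,\cdot)=a_i$ on $D$.

Let $O$ be the complement of $U\cup k_1^{-1}(U)\cup k_2^{-1}(U)$. If $x\in O$, then $h$ fixes both $x$ and $k_ix$. Hence $f_i(x)=x$, and by (2) and (4),
$$\gamma(f_i,x)=\gamma(k_i^{-1},k_ix)\,\gamma(k_i,x)=1.$$

Finally, put $R=M\setminus(D\cup O)$. Since each $k_i$ preserves $D$, the set $R$ is the union of $U\setminus D$ and its preimages under $k_1$ and $k_2$. Therefore
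$$\mu(R)\le3\,\mu(U\setminus D)<9r^m=\frac9N\,\mu(D)<\varepsilon\mu(D).\qquad∎$$
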